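\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\clip}{clip}

\title{The Space Complexity of Robust Prediction with Experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the discrete prediction with experts problem, an algorithm sees the binary predictions of $n$ experts on each of $T$ days and then predicts the day's outcome. It has regret $R$ if it makes at most $RT$ more mistakes than the best expert. Woodruff, Zhang, and Zhou (2023) asked how much memory this takes when the input may depend on the algorithm's earlier predictions. For constant $R$, the best known algorithm, due to Peng and Rubinstein, uses $\tO(\sqrt n)$ space.

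We answer the question up to polylogarithmic factors. If the best expert makes at most $M$ mistakes, the space complexity is
\[
\widetilde\Theta\left(\min\left\{n,\ 1+\frac{n}{RT}+\frac{nM}{R^2T^2}+\Big(\frac{nM^2}{R^2T^2}\Big)^{1/3}\right\}\right),
\]
for every $M$ and for every $R$ from a small constant down to the information-theoretic limit times a polylogarithmic factor. In particular, about $n^{1/3}$ bits are necessary and sufficient for small constant regret on long streams. Our lower bound method also shows that the trade-off of Peng and Rubinstein is optimal for algorithms that must name an expert each day.
\end{abstract}

\section{Introduction}
Prediction with experts is a basic model of sequential decision making. On each of $T$ days, $n$ experts predict a binary outcome. An algorithm sees their predictions, makes its own, and then learns the outcome. Its \emph{total regret} is the number of its mistakes minus that of the best expert, and its \emph{regret} is the total regret divided by $T$. If the best expert makes at most $M$ mistakes, randomized weighted majority~\cite{LW94} achieves total regret $\tO(\sqrt{M+1})$, which is optimal up to logarithms. To do so it stores a counter for every expert.

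\paragraph{Memory bounds.}
Srinivas, Woodruff, Xu, and Zhou~\cite{SWXZ22} asked what can be done with $S\ll n$ bits. They proved that regret $R$ requires $\Omega(n/(R^2T))$ space, and showed that $\tO(n/(RT))$ space suffices when $M$ is small. After progress in~\cite{PZ23,ACNS23}, Peng and Rubinstein~\cite{PR23} matched this lower bound. These algorithms assume an \emph{oblivious} input, fixed before the first day. On long oblivious streams, polylogarithmic space is enough for vanishing regret.

\paragraph{Adaptive inputs.}
An \emph{adaptive} adversary builds the stream as it goes. On day $t$:
\begin{enumerate}
\item The adversary, who has seen the algorithm's earlier outputs, fixes the expert predictions $x_t\in\{\pm1\}^n$ and the outcome $y_t\in\{\pm1\}$.
\item The algorithm receives $x_t$, flips fresh private coins, and outputs $\hat y_t\in\{\pm1\}$.
\item The algorithm receives $y_t$ and updates its memory.
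\end{enumerate}
An algorithm is \emph{robust} if its guarantee holds against every such adversary.

Woodruff, Zhang, and Zhou~\cite{WZZ23} gave two results in this model. The deterministic space complexity is $\widetilde\Theta(nM/(RT))$, and a randomized robust algorithm can use $\tO(n/(R\sqrt T))$ space if $M=O(R^2T/\log^2n)$.\footnote{That algorithm runs about $\sqrt T$ copies of an oblivious algorithm, so we read its space bound as applying when $n\ge RT$.} They left open the space complexity of robust algorithms. Peng and Rubinstein~\cite{PR23} gave a robust algorithm for all $M$ with space $\tO(n/(R^2T)+\sqrt n/R)$. These are the two robust algorithms listed in the recent survey~\cite{WZ26}. An $\widetilde\Omega(\sqrt{n/R})$ lower bound is also proved in~\cite{PR23}, but only for algorithms that announce which expert they follow. For binary predictions and constant failure probability, we know of no earlier lower bound that exceeds the oblivious ones.

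\subsection{Our Contributions}
We determine the space complexity of robust prediction. Throughout, $n$ and $T$ exceed a large constant, $0\le M\le T$, and tildes hide powers of $\log(nT)$.

\begin{theorem}[Space complexity of robust prediction]\label{thm:main}
There are constants $c,C>0$ such that the following holds for $\sqrt{M+1}\,\log^C(nT)/T\le R\le c$. Consider adaptive inputs on which the best expert makes at most $M$ mistakes. The space needed to achieve regret $R$ with probability $2/3$ is
\[
\widetilde\Theta\left(\min\left\{n,\ 1+\frac{n}{RT}+\frac{nM}{R^2T^2}+\Big(\frac{nM^2}{R^2T^2}\Big)^{1/3}\right\}\right).
\]
\end{theorem}

With no assumption on the best expert ($M=T$), the term $\sqrt n/R$ of~\cite{PR23} is replaced by $(n/R^2)^{1/3}$. Under the assumption of~\cite{WZZ23}, the space is $\tO(1+n/(RT)+(nR^2)^{1/3})$. The theorem follows from two bounds on the total regret achievable with $S$ bits. Put
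\[
\rho(S)=\frac nS+\sqrt{\frac{nM}{S}}+M\sqrt{\frac{n}{S^3}}.
\]

\paragraph{Lower bound for randomized algorithms.}
The first two terms of $\rho$ are forced by oblivious inputs. The third is the price of robustness.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\log_2(nT)\le S\le n/\log^2n$. For every $S$-bit algorithm there is an adaptive adversary such that the best expert always makes at most $M$ mistakes and, with probability at least $0.4$, the total regret is $\Omega(\min\{T,\rho(S)/\log n\})$.
\end{theorem}

\paragraph{Overview of the proof of Theorem~\ref{thm:lower}.}
The exponent $1/3$ comes from a race. Hide a large constant times $S$ good experts among random ones. The algorithm can remember only a small part of them, and needs about $n/S$ days to find $S$ new ones. A fingerprinting attack needs about $S^2$ days to identify the ones in use and switch them off. The adversary wins if $S^3\ll n$.

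Like the adversary of~\cite{PR23}, ours works in epochs and restores all good experts after each one. The difficulty is that the memory at the start of an epoch can be any function of the hidden set. We draw a second, \emph{ghost} set that plays no part in the game. We show that, given the union of the two sets, an epoch reveals only $O(S)$ bits about which half is real. The ghosts have little influence on the predictions, and so the same holds for all but about $S$ of the real good experts.

\paragraph{Algorithms for adaptive inputs.}
The matching algorithm does not need to know $M$.

\begin{theorem}[Robust algorithm]\label{thm:upper}
For every integer $1\le k\le n$ there is an algorithm that uses $\tO(k)$ bits and, against every adaptive adversary, has total regret $\tO(\rho(k))$ with probability $1-1/\mathrm{poly}(nT)$.
\end{theorem}

The algorithm follows a secret sample of experts, and limits the influence of each member to about $1/k$. A member is moved to a public list at a rate that dominates the rate at which the outputs leak its presence. An expert that keeps beating the algorithm is therefore sampled and made public before the adversary can react. Once it is public, the algorithm competes with it directly. Most of the work goes into keeping the sample and the list small.

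\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, apply Theorem~\ref{thm:upper} with $k$ equal to the second entry of the minimum times a large power of $\log(nT)$. If this exceeds $n$, apply Lemma~\ref{lem:master} below to all experts, with $1/\eta=4+\lceil\sqrt M\rceil$. For the lower bound, increase the space $S$ to $\lceil\log_2(nT)\rceil$ if it is smaller. Then either $S>n/\log^2n$, or Theorem~\ref{thm:lower} and $R\le c$ give $\rho(S)=O(RT\log n)$. Solve for $S$ in each term.
\end{proof}

Appendix~\ref{sec:select} treats algorithms that must name an expert. There we raise the lower bound of~\cite{PR23} from $\widetilde\Omega(\sqrt{n/R})$ to the optimal $\widetilde\Omega(\min\{n,\sqrt n/R\})$.

\subsection{Related Work}
\paragraph{The experts problem.}
Sampling a pool of experts and evicting its weak members is the common approach of~\cite{SWXZ22,PZ23,ACNS23,PR23}. Improving a weak algorithm in layers appears in~\cite{PZ23,PR23}, and the robust algorithm of~\cite{PR23} already pairs random samples with a longer-lived pool. We use all three ideas. Interval regret in small space, on oblivious inputs, is studied in~\cite{BGWWZ26}.

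\paragraph{Adaptive inputs.}
Hassidim et al.~\cite{HKMMS20} introduced differential privacy as a way to hide the coins of a streaming algorithm, and~\cite{WZZ23} applied it to experts. Our accounting is close to individual privacy budgets~\cite{FZ21,KMS21}, to the target charging of Cohen and Lyu~\cite{CL23}, and to Blanc's analysis of subsampling~\cite{Bla23}.

\paragraph{Lower bound techniques.}
Our attack is a variant of fingerprinting codes~\cite{Tar08} in their interactive form~\cite{HU14,SU15}. These underlie the robust streaming lower bounds of~\cite{KMNS21,GLWYZ24}. The ghost set, and the inequality that compares it with the real set, come from the conditional mutual information framework of Steinke and Zakynthinou~\cite{SZ20}. They replace the direct product theorem used in~\cite{PR23}. Lemma~\ref{lem:channel} plays the role of the distributed data processing inequality of~\cite{BGMNW16}, and is proved by the tensorization argument familiar from reverse hypercontractivity~\cite{MOS13}.

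\section{Preliminaries}
\paragraph{Notation.}
An $S$-bit algorithm carries a state $\Sigma_t\in\{0,1\}^S$ from day $t$ to day $t+1$. Our lower bounds let it know $t$ and use unlimited memory within a day. Our algorithms read only the predictions of the experts they store. For a predictor $e$ and an interval $J$ of days, $L_e(J)$ is the number of mistakes of $e$ on $J$. We write $L(J)$ for the algorithm under discussion.

Let $\Lambda$ be the least power of two above $C_0\log(nT)$, for a large constant $C_0$. A probability is \emph{negligible} if it is at most $\mathrm{poly}(nT\Lambda)e^{-\Lambda/4}$. In analyzing algorithms we discard polynomially many negligible events. If such an event would make an algorithm exceed its space bound, it gives up. Other symbols are local to the section or subsection that defines them.

\subsection{Probability and Information Theory}
Information is measured in nats. We use the chain rule, Pinsker's inequality, and the following standard facts.

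\begin{lemma}[Freedman's inequality~\cite{Fre75}]\label{lem:freedman}
Let $D_1,\dots,D_m$ be martingale differences with $|D_t|\le1$ and conditional variances $\sigma_t^2$. For fixed $\eta\in(0,1]$ and $a>0$, we have $\sum D_t\le\eta\sum\sigma_t^2+a/\eta$ with probability at least $1-e^{-a}$. In particular, if $V_t\in[0,1]$ have conditional means $\mu_t$, then each of $\sum V_t\le2\sum\mu_t+a$ and $\sum\mu_t\le2\sum V_t+4a$ holds with that probability.
\end{lemma}

\begin{lemma}[Variational bounds on mutual information]\label{lem:info}
(a) For every kernel $Q$, $\MI(X;Y\mid Z)\le\E\,\KL(P_{Y|X,Z}\,\|\,Q_{Y|Z})$. (b) (Donsker--Varadhan) If $\E[e^{f(X,y,z)}\mid Z=z]\le1$ for all $y,z$, then $\E f(X,Y,Z)\le\MI(X;Y\mid Z)$.
\end{lemma}

We identify $f:\{\pm1\}^d\to\mathbb R$ with its multilinear extension. Thus $f(m)=\E f(z)$ when $z$ consists of independent signs with mean vector $m$. For such $z$, Bessel's inequality gives
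\begin{equation}\label{eq:bessel}
\sum_j(1-m_j^2)\,(\partial_jf(m))^2\le\E f(z)^2.
\end{equation}

\subsection{Hiding an Expert}
Consider two finite sequential experiments, a \emph{real} one and a \emph{reference} one. Given the outcomes so far, the next outcome $\sigma$ has law $q$ in the reference experiment. The real run may become \emph{marked}. As long as it is unmarked, its next outcome $\sigma$ has law $p$, after which the run is marked with probability $\lambda(\sigma)$. All of $p,q,\lambda$ may depend on the history.

\begin{lemma}[Hiding lemma]\label{lem:hide}
Suppose that after every possible unmarked history there is $\theta\le1/2$ such that $|p(\sigma)-q(\sigma)|\le\theta q(\sigma)$ for all $\sigma$, and $\lambda(\sigma)\ge8\theta^2$ for all but at most one $\sigma$. Then for every set $\mathcal E$ of outcome sequences,
\[
\Pr_{\rm real}[\mathcal E\text{ and no mark}]\le\sqrt{\Pr_{\rm ref}[\mathcal E]}.
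\]
\end{lemma}
\begin{proof}
Fix a step. Let $\bot$ be the exceptional outcome (any outcome, if there is none) and let $s=1-q(\bot)$. Then $|p(\bot)-q(\bot)|\le\theta\min\{s,q(\bot)\}$, so $\sum(p-q)^2/q\le2\theta^2s$. Since $p\ge q/2$,
\[
\sum_\sigma\frac{p^2(1-\lambda)^2}{q}\le\sum_\sigma\frac{p^2}q-\sum_{\sigma\ne\bot}\frac{\lambda p^2}{q}\le1+2\theta^2s-\frac{8\theta^2s}4=1.
\]
Let $P(\omega)$ be the real probability of the sequence $\omega$ with no mark, and $Q(\omega)$ its reference probability. By induction on the length, $\sum_\omega P(\omega)^2/Q(\omega)\le1$. Now apply Cauchy--Schwarz.
\end{proof}

When we use this lemma we fix the adversary's coins. Steps with $p=q$ need no marks.

\subsection{Combining Predictors}
The following is a variant of the fixed share algorithm~\cite{HW98}.

\begin{lemma}[Interval regret]\label{lem:master}
Let $m$ and $1/\eta\ge4$ be integers of size $\mathrm{poly}(nT\Lambda)$. An algorithm $\textsc{Master}(\eta)$ combines $m$ adaptively chosen predictors in $O(m\Lambda)$ bits so that, except with negligible probability, $(1-2\eta)L(J)\le L_e(J)+\Lambda/\eta$ for all inputs $e$ and intervals $J$.
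\end{lemma}
\begin{proof}
Keep numbers $u_e$, initially $0$, and follow $e$ with probability proportional to $\exp(u_e)$. If $l,l_e\in\{0,1\}$ are the day's losses of the algorithm and of $e$, set $u_e\gets\max\{0,u_e+\eta((1-2\eta)l-l_e)\}$. All $u_e$ are multiples of $\eta^2$. Let $\Phi=\sum_e\exp(u_e)$ and let $\mu$ be the conditional mean of $l$. The next value of $\Phi$ has conditional mean at most
\[
m+\Phi\cdot\big(1+\mu(e^{\eta(1-2\eta)}-1)\big)\big(1-\mu(1-e^{-\eta})\big)\le m+\Phi,
\]
because $e^{\eta(1-2\eta)}-1\le\eta-\eta^2\le1-e^{-\eta}$. By Markov's inequality all $u_e$ stay below $\Lambda$, except with negligible probability. At the end of $J$ we have $u_e\ge\eta((1-2\eta)L(J)-L_e(J))$.
\end{proof}

\section{Lower Bounds for Adaptive Streams}
We prove Theorem~\ref{thm:lower}, starting with the two oblivious terms. Let $N=\lfloor n/2\rfloor$ and $\ell=\lceil10\ln n\rceil$. The experts are the pairs $(j,s)\in[N]\times\{\pm1\}$, with one duplicated if $n$ is odd. On day $t$ the adversary draws $z_t\in\{\pm1\}^N$ and an independent uniform outcome $y_t$. Expert $(j,s)$ predicts $s\,z_{t,j}\,y_t$.

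The \emph{advantage} of a predictor is its number of correct predictions minus its number of mistakes. The total regret is half the difference between the advantages of the best expert and of the algorithm. The best expert's advantage is never negative.

At the outset the adversary draws independent $\xi_1,\dots,\xi_N$, each equal to $1$ or $-1$ with probability $\lambda/2$ each, and to $0$ otherwise. Let $I=\{j:\xi_j\ne0\}$. The experts $(j,\xi_j)$ with $j\in I$ are \emph{special}.

The adversary can \emph{end the game} by making all experts correct from then on, which cannot decrease the total regret. It always does so instead of presenting a day that would give every expert more than $M$ mistakes. So it is enough to find an event of probability $0.4$ on which the regret is large and some expert makes at most $M$ mistakes.

\subsection{Warm-up: The Oblivious Terms}
Bounds of the following kind appear in~\cite{SWXZ22,WZZ23}. We derive them from a lemma that we need again later.

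\begin{lemma}[Short messages barely detect random biases]\label{lem:channel}
Let $\ell\ge1$. Let $\zeta_1,\dots,\zeta_d$ be independent with $\E\zeta_j=0$, $|\zeta_j|\le1-e^{-\ell}$ and $\E\zeta_j^2\le v\le1/(16\ell)$. Fix a randomized map from $\{\pm1\}^d$ to $\{0,1\}^s$, and let $P_m$ be the law of its output on independent signs with mean vector $m$. Then $\E\,\KL(P_0\|P_\zeta)\le12\ell vs$.
\end{lemma}
\begin{proof}
Let $r=1-8\ell v$ and let $z$ be uniform. We claim that every positive $f$ on $\{\pm1\}^d$ satisfies
\begin{equation}\label{eq:reverse}
\E\ln f(\zeta)\ge\tfrac1r\ln\E f(z)^r.
\end{equation}
For $d=1$, scale $f$ to $1+bz$ with $|b|<1$. Since $\ln(1+x)\ge x-4\ell x^2$ for $x\ge e^{-\ell}-1$, the left side is at least $-4\ell vb^2$. The binomial series gives $\E f(z)^r\le1-r(1-r)b^2/2$, so the right side is at most $-4\ell vb^2$. For $d>1$, write $\zeta=(\zeta_{<d},\zeta_d)$. The case $d=1$ and the convexity of log-sum-exp give
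\[
\E\ln f(\zeta)\ge\E_{\zeta_{<d}}\tfrac1r\ln\E_{z_d}f(\zeta_{<d},z_d)^r\ge\tfrac1r\ln\E_{z_d}\exp\big(r\,\E_{\zeta_{<d}}\ln f(\zeta_{<d},z_d)\big),
\]
and induction proves \eqref{eq:reverse}. By taking limits it holds for $f\ge0$.

Apply it to $f(z)=\Pr[\text{output }\sigma\mid z]$. As $f^r\ge f$, we get $\E\ln P_\zeta(\sigma)\ge\frac1r\ln P_0(\sigma)$. So the expected divergence is at most $\frac1r-1\le16\ell v$ times the entropy of $P_0$, which is at most $s\ln2$.
\end{proof}

\begin{lemma}[Oblivious lower bound]\label{lem:oblivious}
Let $\Gamma=N/(10^5\ell S)$. In the setting of Theorem~\ref{thm:lower}, an oblivious adversary forces total regret $\Omega(\min\{T,\Gamma+\sqrt{\Gamma M}\})$ with probability at least $0.8$.
\end{lemma}
\begin{proof}
Note that $\Gamma\to\infty$ with $n$. Take $\lambda=5/N$, and take $B\le T$ and $\Delta\le1-e^{-\ell}$ with $1600\le\Delta^2B\le\Gamma$. For $B$ days draw independent signs $z_{t,j}$ with means $\Delta\xi_j$, and then end the game.

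Compare the law of $(y_t,\hat y_t,\Sigma_t)_{t\le B}$ with its law when $\xi=0$. By the chain rule and Lemma~\ref{lem:channel}, the expected divergence is at most $24\ell\lambda\Delta^2SB\le1/200$. So the expected total variation distance is at most $1/20$. When $\xi=0$, the algorithm's advantage is a sum of $B$ uniform signs. By Chebyshev's inequality, with probability $0.9$ the algorithm has advantage at most $10\sqrt B$, a special expert exists, and the first one has advantage at least $\Delta B-10\sqrt B$. The total regret is then at least $\Delta B/4$.

If $M\ge4\Gamma$, choose $B=M$ and $\Delta=\sqrt{\Gamma/M}$. Otherwise choose $B=\min\{T,\lfloor\Gamma\rfloor\}$ and $\Delta=1-e^{-\ell}$. In this case the first special expert makes no mistake with probability $1-o(1)$.
\end{proof}

\subsection{Lower Bound for Robust Algorithms}
The adaptive adversary has parameters $\beta\in\{1,\frac12,\frac13,\dots\}$ and $0<\Delta\le1-e^{-\ell}$. Set
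\[
k=10^{12}S,\qquad K=k/\beta,\qquad\lambda=K/N,\qquad F=k^2\ell,\qquad B=F/\beta.
\]
Time is divided into epochs of $B$ days. Each expert has a \emph{suspicion} $W_{j,s}$, which is reset to $e^{-\ell}$ when an epoch begins. Its \emph{activity} on day $t$ is $a_{t,j,s}=1/(1+W_{j,s})$, computed at the start of the day. For $j\in I$ write $a_{t,j}=a_{t,j,\xi_j}$ and $m_{t,j}=\Delta\xi_ja_{t,j}$. For $j\notin I$ let $m_{t,j}=0$. On day $t$ the adversary acts as follows.
\begin{enumerate}
\item Draw $p_t\in[0,1]$ with $\Pr[p_t\le p]=p^\beta$. Note that $\E p_t=\beta/(1+\beta)$ and $\E\sqrt{p_t}\le2\beta$.
\item Independently for each $j$, let $u_{t,j}$ be a uniform sign with probability $p_t$, and $0$ otherwise.
\item If $u_{t,j}\ne0$, put $z_{t,j}=u_{t,j}$. Otherwise draw $z_{t,j}$ independently with mean $m_{t,j}$.
\item After seeing $\hat y_t$, put $g_{t,j}=y_t\hat y_tu_{t,j}$ and multiply each $W_{j,s}$ by $1+(s\,g_{t,j}-\beta/k)/k$.
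\end{enumerate}
The key lemma bounds the algorithm's advantage and the activity lost by special experts together. We prove it in Section~\ref{sec:epoch}.

\begin{lemma}[One epoch]\label{lem:epoch}
Suppose that $\lambda\le1/4$, that $\ell B\lambda\Delta^2\le1$, and that $\beta=1$ or $\Delta\ge1/2$. For every $2S$-bit algorithm and every epoch,
\[
\E\bigg[\frac1{\Delta B}\sum_ty_t\hat y_t+\frac1{kB}\sum_t\sum_{j\in I}(1-a_{t,j})\bigg]\le10^{-3},
\]
where $t$ ranges over the epoch.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\alpha=\sqrt{N/k^3}/\ell$. Given Lemma~\ref{lem:oblivious}, it remains to force total regret $\Omega(\min\{T,\alpha M\})$. The condition $\ell B\lambda\Delta^2\le1$ says that $\Delta\le\alpha\beta$. It holds in both cases below, as does $\lambda=o(1)$. We play for $T'$ days, a multiple of $B$, and write
\[
\iota=\frac1{kT'}\sum_{t\le T'}\sum_{j\in I}(1-a_{t,j}).
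\]
We have $|I|\ge K/2$ with probability at least $0.99$.

\emph{Case 1: $\alpha\ge10^5$.} Take $1/\beta=\lfloor\alpha\rfloor$ and $\Delta=1-e^{-\ell}$. Let $T'$ be the largest multiple of $B$ not exceeding $\min\{T,M/(400\beta)\}$. If $T'=0$, Lemma~\ref{lem:oblivious} suffices, because $B\le k^2\ell\alpha^2=O(\Gamma)$.

Otherwise, Lemma~\ref{lem:epoch} shows that the algorithm makes at least $0.499T'$ mistakes in expectation. So it makes at least $T'/20$ with probability at least $0.47$. The first term in the lemma is at least $-2$, so $\E\iota\le3$. Given the past, a special expert errs on day $t$ with probability at most $\frac12(e^{-\ell}+\beta+1-a_{t,j})$. Hence the average number of mistakes of the special experts, multiplied by $\one[|I|\ge K/2]$, has mean at most $4\beta T'$. With probability at least $0.98$, some expert therefore makes at most $400\beta T'\le\min\{M,T'/100\}$ mistakes. With probability at least $0.45$ both events occur, and the total regret is at least $T'/25$.

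\emph{Case 2: $\alpha<10^5$.} Take $\beta=1$ and $\Delta=\min\{\alpha,1/2\}$. If $M<B$, then $\alpha M\le\alpha\sqrt{BM}=O(\sqrt{\Gamma M})$ and Lemma~\ref{lem:oblivious} suffices. Otherwise let $T'$ be the largest multiple of $B$ not exceeding $M$. Note that $\Delta^2T'\ge\min\{N/(k\ell),B/4\}\to\infty$.

The adversary ends the game early if the algorithm's advantage falls to $-\Delta T'/100$ or below. The total regret is then at least $\Delta T'/200$. Let $V$ be the advantage when the game ends. For the analysis, continue all $T'$ days with an algorithm that guesses at random after an early end. It uses at most $2S$ bits, and its expected advantage is $\E V$.

By Lemma~\ref{lem:epoch}, $V/(\Delta T')+\iota$ has mean at most $0.001$. Also $V/(\Delta T')\ge-0.02$. By Markov's inequality, with probability at least $0.8$ we have $V\le0.1\Delta T'$ and $\iota\le0.12$. The average advantage of the special experts equals $\frac12\Delta T'(1-k\iota/|I|)$ plus a martingale of variance at most $T'$. So with probability at least $0.7$, either the game ends early, or $V\le0.1\Delta T'$ and some expert has advantage at least $0.3\Delta T'$. In both cases the total regret is $\Omega(\Delta T')=\Omega(\alpha M)$.
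\end{proof}

\subsection{Proof of the One-Epoch Bound}\label{sec:epoch}
Number the days of the epoch $1,\dots,B$, and define its transcript
\[
\Pi=\big(\Sigma_0,(y_t,p_t,u_t,\hat y_t,\Sigma_t)_{t\le B}\big).
\]
The state $\Sigma_0$ may depend on $\xi$ in any way. All activities $a_{t,j,s}$ are determined by the transcript before day $t$. So is the function $f_t(z)=\E[y_t\hat y_t\mid\Sigma_{t-1},z_t=z]$. We have $|f_t|\le1$. Also $f_t(0)=0$, since a uniform $z_t$ makes $x_t$ independent of $y_t$. With $p$ distributed as $p_t$, put
\[
h_{t,j}(m)=\E_p\big[p\,\partial_jf_t((1-p)m)\big],\qquad H_j=\sum_th_{t,j}(m_t).
\]
Thus $H_j$ measures the influence of coordinate $j$ on the predictions. Let $\tau=10k\ell$, and let $\clip$ denote truncation to $[-\tau,\tau]$.

\begin{lemma}[Fingerprinting]\label{lem:finger}
The expectation in Lemma~\ref{lem:epoch} is at most $\frac1F\,\E\sum_{j\in I}\clip(\xi_jH_j)+o(1)$.
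\end{lemma}
\begin{proof}
Condition on $\xi$ and on the past. Given $p_t=p$, the pairs $(u_{t,j},z_{t,j})$ are independent, with $\E u_{t,j}=0$, $\E u_{t,j}z_{t,j}=p$ and $\E z_{t,j}=(1-p)m_{t,j}$. By multilinearity, $\E g_{t,j}=h_{t,j}(m_t)$. Let $\phi(\theta)=f_t(\theta m_t)$. Integration by parts, with $\phi(0)=0$, gives
\begin{equation}\label{eq:identity}
\Delta\,\E\sum_{j\in I}a_{t,j}\xi_jg_{t,j}=\int_0^1\beta p^\beta\phi'(1-p)\,dp=\beta\int_0^1\beta p^{\beta-1}\phi(1-p)\,dp=\beta\,\E\,y_t\hat y_t.
\end{equation}

Now remove the conditioning and let $Z_j=\sum_tg_{t,j}$. By Lemma~\ref{lem:freedman}, outside an event of probability $3Ne^{-\ell}$, every $j$ satisfies $|Z_j-H_j|\le2k\ell$ and $\sum_t|u_{t,j}|\le2F$. Assume this, fix $j\in I$, and put $r_t=(\xi_jg_{t,j}-\beta/k)/k$. Let $W$ be the final suspicion of $(j,\xi_j)$. Since $\sum r_t^2\le6\ell$,
\[
\ln W\ge-\ell+\sum_tr_t-\sum_tr_t^2\ge\xi_jZ_j/k-8\ell.
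\]
On day $t$, one plus the suspicion is multiplied by $1+(1-a_{t,j})r_t$. Hence $\sum_t(1-a_{t,j})r_t\ge\max\{0,\ln W\}-e^{-\ell}$, and
\begin{align*}
\sum_t\Big(a_{t,j}\xi_jg_{t,j}+\frac\beta k(1-a_{t,j})\Big)&=\xi_jZ_j-k\sum_t(1-a_{t,j})r_t\\
&\le\min\{\xi_jZ_j,8k\ell\}+ke^{-\ell}\\
&\le\xi_j(Z_j-H_j)+\clip(\xi_jH_j)+ke^{-\ell}.
\end{align*}
Sum over $j\in I$ and take expectations. The terms $\xi_j(Z_j-H_j)$ have mean zero. The hypotheses of Lemma~\ref{lem:epoch} imply $B\le n^3$, so the excluded event contributes $O(N^2Be^{-\ell})=o(1)$. Use \eqref{eq:identity} and divide by $F=\beta B$.
\end{proof}

We next introduce the ghosts. Let $\lambda'=\lambda/(1-\lambda)$. For $j\in I$ put $\xi'_j=\xi_j$. For $j\notin I$, using fresh coins, let $\xi'_j$ be a uniform sign with probability $\lambda'$, and $0$ otherwise. Let $U$ be the support of $\xi'$, and let $G=U\setminus I$ be the ghost set. Given $\xi'$, the set $I$ is a uniformly random subset of $U$. Define
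\[
m'_{t,j}=\begin{cases}\Delta\,\xi'_j\,a_{t,j,\xi'_j}&j\in U,\\[2pt]
-\frac{\lambda'}{1-\lambda'}\cdot\frac\Delta2\,(a_{t,j,1}-a_{t,j,-1})&j\notin U.\end{cases}
\]
This vector depends only on $\xi'$ and the transcript before day $t$, and it agrees with $m_t$ on $I$. Since $\lambda'/(1-\lambda')\le2\lambda$, we have $|m'_{t,j}|\le\lambda\Delta$ outside $U$. Given $(\xi,\Pi)$, the coordinates $m'_{t,j}$ with $j\notin I$ are independent, with mean zero and second moment at most $v:=2\lambda\Delta^2\le2/(\ell B)$.

\begin{lemma}[Special experts resemble ghosts]\label{lem:ghost}
If $Y_j\in[-\frac14,\frac14]$, $j\in U$, are functions of $(\xi',\Pi)$, then
\[
\E\sum_{j\in I}Y_j\le100S+\E\sum_{j\in G}(Y_j+2Y_j^2).
\]
\end{lemma}
\begin{proof}
Let $Q$ be the law of the transcript when the algorithm starts from $\Sigma_0$ and the adversary uses $m'_t$ in place of $m_t$. It depends only on $(\xi',\Sigma_0)$. We bound the expected divergence of the true law from $Q$ by the chain rule.

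Condition on $\xi$, the transcript before day $t$, and $(y_t,p_t,u_t)$. The ghosts are still fresh. The coordinates of $z_t$ with $j\in I$ or $u_{t,j}\ne0$ have the same law in both processes. Treat them as internal coins of the map that produces $(\hat y_t,\Sigma_t)$, which has at most $3S$ bits. The other coordinates have mean $0$ in the true process and mean $m'_{t,j}$ under $Q$. By Lemma~\ref{lem:channel}, day $t$ contributes at most $36\ell vS$. Lemma~\ref{lem:info}(a) now gives
\[
\MI(I;\Pi\mid\xi')\le\MI(I;\Sigma_0\mid\xi')+36\ell vSB\le2S+72S.
\]
For $|x|\le1/4$ we have $e^x+e^{-x-2x^2}\le2$, as follows from $e^w\le1+w+0.6w^2$ for $|w|\le1/2$. So Lemma~\ref{lem:info}(b) applies to $\sum_{j\in I}Y_j-\sum_{j\in U\setminus I}(Y_j+2Y_j^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
The influences $H_j$ are not functions of $(\xi',\Pi)$, but $H'_j=\sum_th_{t,j}(m'_t)$ are. We first show that the two are close on $I$. Fix $\xi,\Pi,t$ and $p$, and for $z\in\{\pm1\}^I$ let
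\[
\psi(z)=f_t\big(z,(1-p)m'_{t,[N]\setminus I}\big)-f_t(z,0).
\]
Expand $\psi(z)$ in the coordinates outside $I$. Over the choice of ghosts, distinct monomials are orthogonal, and each nonconstant one has second moment at most $v$. Parseval's identity gives $\E\psi(z)^2\le v$ for every $z$. Apply \eqref{eq:bessel} to $\psi$ at the point $(1-p)m_{t,I}$, where every variance is at least $p$. We get $\E\sum_{j\in I}p(\partial_j\psi)^2\le v$, and hence $\E\sum_{j\in I}p|\partial_j\psi|\le\sqrt{p|I|v}$. Averaging, and summing over $t$,
\begin{equation}\label{eq:close}
\E\sum_{j\in I}|H_j-H'_j|\le2\beta B\sqrt{Kv}\le2F\sqrt{2/(k\ell^2)}=o(F).
\end{equation}

Put $C_j=\clip(\xi'_jH'_j)$. The function $\partial_jf_t$ does not depend on coordinate $j$. So, given $(\xi,\Pi)$, the value $H'_j$ is independent of $\xi'_j$. It follows that $\E\sum_{j\in G}C_j=0$, and that
\[
\E\sum_{j\in G}C_j^2\le\frac{\lambda'}{1-\lambda'}\,\E\sum_{j\notin U}(H'_j)^2\le4\lambda F^2.
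\]
For the last step, \eqref{eq:bessel} shows that $(h_{t,j}(m'_t))_{j\notin U}$ has Euclidean norm at most $\sqrt2\beta$ for each $t$. If $\Delta\ge1/2$, then $\lambda F\le4$ and this bound is at most $16F$. If $\beta=1$, we use instead $\E\sum_{j\in G}C_j^2\le K\tau^2=10\tau F$. In both cases the sum has mean at most $10\tau F$.

Apply Lemma~\ref{lem:ghost} with $Y_j=\gamma C_j/\tau$ and $\gamma=10^{-5}$. This gives
\[
\E\sum_{j\in I}C_j\le\frac{100S\tau}\gamma+20\gamma F=3\cdot10^{-4}F.
\]
Together with \eqref{eq:close} and Lemma~\ref{lem:finger}, this proves the lemma.
\end{proof}

\section{Algorithms Against Adaptive Adversaries}
We prove Theorem~\ref{thm:upper} with two algorithms. When $k^3\le n$, we may lose a polylogarithmic factor in the number of mistakes, and a tournament suffices. For larger $k$ the coefficient of $M$ in the number of mistakes must be close to $1$, which takes more work.

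\subsection{A Tournament Algorithm for Small Space}
Assume $k^3\le n$. Choose $M_0=2^d$ with $\sqrt{nk}\le M_0<2\sqrt{nk}$, so that $M_0\le2n/k$. Let
\[
s=k\Lambda^2,\qquad m_j=\lceil2^jM_0k/n\rceil\quad(1\le j\le d),\qquad\sigma(x)=1/(1+e^{-x}).
\]
The algorithm repeats the round in Algorithm~\ref{alg:tournament}. Its aim is to make every expert err $M_0$ times per round.

\begin{algorithm}[!htb]
\caption{One round of the tournament}\label{alg:tournament}
\begin{algorithmic}[1]
\For{each of $\lceil\Lambda n/(kM_0)\rceil$ complete binary trees of height $d$}
\State Evaluate the tree depth first. A leaf returns a fresh set containing each expert independently with probability $k/n$. A node of height $j$ returns $\textsc{Thin}(P,m_j)$, where $P$ is the union of its children's sets.
\State Repeat $M_0$ times: take a copy of the root's set, and predict by its majority, deleting members that err, until it is empty.\label{line:final}
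\EndFor
\Procedure{Thin}{$P,m$}
\State All members of $P$ start with no strikes.
\Loop
\State With probability $\sigma(5\Lambda-|P|/s)$, \Return $P$.\label{line:test}
\State Each day, predict $+1$ with probability $\sigma(\sum_{i\in P}x_{t,i}/s)$, until a mistake is made.
\State Give a strike to each member that was wrong that day. Delete those with $m$ strikes.
\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Small space]\label{thm:small}
For $k^3\le n$, except with negligible probability, the tournament uses $O(k\Lambda^5)$ bits and makes $O\big(\Lambda^2(n/k+M\sqrt{n/k^3})\big)$ mistakes.
\end{theorem}
\begin{proof}
Consider the first $T+1$ rounds. A round has $\mathcal L$ leaves, where $\Lambda n/k\le\mathcal L\le2\Lambda n/k$. Discarding negligible events, we may assume the following.
\begin{itemize}
\item Each leaf has at most $2k+\Lambda$ experts, and each expert lies in at most $5\Lambda$ leaves of a round.
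\item Line~\ref{line:test} returns only if $|P|\le6s\Lambda$, and continues only if $|P|\ge4s\Lambda$.
\item \textsc{Thin} errs only on days with $y_t\sum_{i\in P}x_{t,i}\le s\Lambda$.
\end{itemize}
So each call starts with at most $12s\Lambda$ experts, which gives the space bound. Each mistake hands out at least $1.5s\Lambda$ strikes, so a call at height $j$ makes at most $8m_j=O(2^j)$ mistakes. Line~\ref{line:final} makes $O(M_0\Lambda)$ mistakes per tree, since each mistake halves the current set. In total a round makes $O(\Lambda\mathcal L)=O(\Lambda^2n/k)$ mistakes. It remains to show that every expert errs at least $M_0$ times in every completed round. Then at most $M/M_0$ rounds are completed, and the theorem follows.

Fix an expert $i$, a round, and the history before it. In the reference experiment, $i$ is still sampled, struck and deleted, but it is left out of $|P|$, of $\sum_{i'\in P}x_{t,i'}$, and of line~\ref{line:final}. The coins that put $i$ into leaves are then independent of the stream and of the timing of all calls.

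Call a leaf \emph{safe} if, for each $j$, expert $i$ errs fewer than $m_j$ times during the call at the leaf's ancestor of height $j$. Calls at the same height occupy disjoint sets of days. So if $i$ errs fewer than $M_0$ times in the round, at most $\sum_j2^jM_0/m_j\le dn/k\le\mathcal L/2$ leaves are unsafe. Let $\mathcal E$ be the event that the round is completed, $i$ errs fewer than $M_0$ times, and no safe leaf contains $i$. Then $\Pr_{\rm ref}[\mathcal E]\le(1-k/n)^{\mathcal L/2}\le e^{-\Lambda/2}$.

Mark the real run with certainty if a root returns $i$. While $i\in P$, also mark it with probability $32/s^2$ after each test in line~\ref{line:test} and after each mistake in \textsc{Thin}. These marks exist only in the analysis. Since $\ln\sigma$ is $1$-Lipschitz, Lemma~\ref{lem:hide} applies with $\theta=2/s$. For predictions, the exceptional outcome is the correct one. So $\mathcal E$ occurs without a mark with probability at most $e^{-\Lambda/4}$.

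Finally, take a real run that satisfies the three assumptions and completes the round with fewer than $M_0$ mistakes by $i$. No root returned $i$, because of line~\ref{line:final}. So no safe leaf contained $i$, and $\mathcal E$ holds. The run had at most $5\Lambda\sum_j(16m_j+1)=O(k^2\Lambda^2)$ chances to be marked, so it is unmarked with probability at least $1/2$. Such runs therefore have total probability at most $2e^{-\Lambda/4}$.
\end{proof}

\subsection{A Refinement Algorithm for Large Space}
For the rest of the section let $A=\lceil\Lambda^{12}n/k\rceil$ and $\delta=2^{-8}$. Let $\beta$ range over $1,16^{-1},16^{-2},\dots$.

\begin{definition}[Good predictors]
A predictor $b$ is \emph{$\beta$-good} on a stream if $L_b(J)-L_i(J)\le A/\beta$ for every expert $i$ and every interval $J$ with $L_b(J)\le A/\beta^2$.
\end{definition}

Every predictor is $1$-good. Cutting an arbitrary interval $J$ into pieces shows that a $\beta$-good predictor satisfies
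\begin{equation}\label{eq:good}
L_b(J)-L_i(J)\le\beta L_b(J)+A/\beta.
\end{equation}
The next lemma improves a given \emph{baseline} predictor $b$, whose prediction arrives each day with those of the experts. We prove it in Section~\ref{sec:refine}.

\begin{lemma}[Refinement]\label{lem:refine}
Let $A/\beta^2\le k^2$. There is an $O(k\Lambda^9)$-bit algorithm $\textsc{Refine}(\beta)$ with the following guarantee against every adaptive adversary, who may also choose the baseline. Except with negligible probability, if $b$ is $\beta$-good then for all $i$ and $J$,
\[
L(J)-L_i(J)\le3\delta\beta L_b(J)+7A/\beta.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $A>k^2$, then $k=\tO(n^{1/3})$, and we use Theorem~\ref{thm:small} with $\min\{k,\lfloor n^{1/3}\rfloor\}$ in place of $k$. So assume $A\le k^2$. We run a chain of $O(\Lambda)$ copies of \textsc{Refine} with independent coins, each using the previous output as its baseline. For any one copy, the others are part of the adversary, so all the guarantees hold together.

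Start with a constant predictor and apply $\textsc{Refine}(1)$ a total of $\Lambda$ times. On every interval, each application gives $L\le L_i+L_b/2+7A$. So the result $b_0$ satisfies $L_{b_0}\le2L_i+15A$.

Now suppose that $b_r$ is $\beta$-good for $\beta=16^{-r}$, and that $L_{b_r}\le2L_i+15A/\beta$ on every interval. Let $b_{r+1}$ be the output of $\textsc{Refine}(\beta)$ with baseline $b_r$. Then
\[
L_{b_{r+1}}-L_i\le6\delta\beta L_i+8A/\beta.
\]
If $L_i\le L_{b_{r+1}}\le256A/\beta^2$, this is at most $14A/\beta$. So $b_{r+1}$ is $(\beta/16)$-good, and \eqref{eq:good} gives the second hypothesis for $r+1$. We continue up to the least $r_*\ge1$ with $256^{r_*}A>k^2$.

The final algorithm follows $b_1,b_2,\dots$ in turn. It leaves $b_r$ after making $256^rA$ mistakes with it, except that it never leaves $b_{r_*}$. If it makes $L$ mistakes in all, its total regret is at most $O(A+\sqrt{AL})+16^{-r_*}L$. Hence $L=O(M+A)$. As $16^{-r_*}<\sqrt A/k\le1$, the total regret is $O(A+\sqrt{AM}+M\sqrt A/k)=\tO(\rho(k))$.
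\end{proof}

\subsection{Proof of the Refinement Lemma}\label{sec:refine}
Set
\[
H=\frac A\beta,\quad B=\frac A{\beta^2},\quad\eps=\delta\beta,\quad\eta=\frac\eps{\Lambda^4},\quad h=\frac{\Lambda^5}\eta,\quad K=\Lambda^3,\quad N=k\Lambda^4.
\]
The hypothesis $B\le k^2$ gives $\beta k\ge\sqrt A\ge\Lambda^6$. Therefore
\begin{equation}\label{eq:params}
K\le k,\qquad1/\eta\le k,\qquad\eta N=\eps k\ge K+1,\qquad H/(h\Lambda)\ge\delta\Lambda^2n/k.
\end{equation}
Let $\varphi(D)=D$ for $D\ge K$, and $\varphi(D)=Ke^{\Lambda(D/K-1)}$ for $0\le D<K$. Then
\begin{equation}\label{eq:phi}
D-K\le\varphi(D)\le D+Ke^{-\Lambda},\qquad0\le(\ln\varphi)'(D)\le\frac{2\Lambda}{D+K},
\end{equation}
where the upper bound on $\varphi$ uses convexity on $[0,K]$.

A \emph{tick} is a day on which the baseline errs. Algorithm~\ref{alg:refine} keeps three structures.
\begin{itemize}
\item A secret \emph{pool} $P$ of experts, initially empty. Each member has a weight $w_i\in[0,1]$, a \emph{credit} $c_i$ and an integer \emph{patience}. The weights determine when the pool suggests overruling the baseline. Credit and patience determine when a member leaves.
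\item A cyclic \emph{buffer} of $k\Lambda^8$ slots. To \emph{promote} a member is to copy its name into the next slot. A slot predicts as its expert does, or as the baseline does if it is empty.
\item \emph{Gates} $\pi_0,\dots,\pi_\Lambda\in[0,1]$, initially $0$. They limit the number of wrong suggestions that are acted on, and hence the leakage on days that are not ticks.
\end{itemize}

\begin{algorithm}[!htb]
\caption{One day of $\textsc{Refine}(\beta)$, with expert predictions $x$ and baseline prediction $b$}\label{alg:refine}
\begin{algorithmic}[1]
\State Let $d_i=\one[x_i\ne b]$, $W=\sum_{i\in P}w_i$ and $D=\sum_{i\in P}w_id_i$.
\State Raise an \emph{alarm} with probability $q=(1-\delta)\varphi(D)/\max\{W,k\}\le1-\delta$. Its \emph{class} $m$ is $\lfloor\log_2(D+K)+Z\rfloor$, truncated to $[0,\Lambda]$, where $Z$ has density proportional to $2^{-\Lambda|Z|}$. \emph{Accept} the alarm with probability $\pi_m$.
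\State The \emph{adviser} predicts $-b$ if an alarm is accepted, and $b$ otherwise. Output the prediction $\hat y$ of $\textsc{Master}(\eta)$ run on the baseline, the adviser and the buffer slots.
\State Observe the outcome. Let $g=1$ on a tick and $g=-1$ otherwise. An alarm is \emph{recorded} if it was accepted or the day is a tick. Let $a=0$ if no alarm is recorded, $a=1$ if one is recorded on a tick, and $a=2-\pi_m$ if one is recorded on another day.
\State If an alarm is recorded, promote each $i\in P$ independently with probability $\min\{1,K(w_id_i4^{-m}+k^{-2})\}$, and set $\pi_m\gets\min\{1,\pi_m+g\eta\}$.\label{line:alarm}
\State On a tick, draw $z\in\{0,1\}$ with mean $\frac12e^{-W/k}$, and promote each $i\in P$ independently with probability $\Lambda/B$. On other days let $z=0$.\label{line:tick}
\State For $i\in P$, let $u_i=g((1-\delta)d_i-a)+z$, and replace $w_i$ by $w_i+\eta u_i$, truncated to $[0,1]$. Add $g((1-\delta)d_i-\one[\hat y\ne b])-\eps\one[g=1]$ to $c_i$.
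\State On a tick, each member with $c_i<h$ loses one unit of patience, and leaves if none remains.
\State On a tick, each $i\in[n]$ independently \emph{draws} $\nu\in\{0,\dots,T\}$, where $\Pr[\nu\ge r]=k/(nr)$ for $1\le r\le T$. If $\nu\ge1$ and $i\notin P$, it joins with $w_i=c_i=0$ and patience $\nu$. If $\nu\ge1$ and $i$ was already in $P$, replace $c_i$ by $\max\{c_i,0\}$, and raise its patience to $\nu$ if it is lower.
\end{algorithmic}
\end{algorithm}

Every stored number takes $O(\Lambda)$ bits. So the space bound follows once we show that $|P|\le N$. Since $\Pr[|Z|>1]=2^{-\Lambda}$, we may assume that every alarm satisfies
\begin{equation}\label{eq:class}
(D+K)/4\le2^m\le2(D+K).
\end{equation}

For an interval $J$, let $\tau(J)=L_b(J)$ be its number of ticks, and let $\err(J)=\eta\tau(J)+\Lambda/\eta$. The \emph{gain} of a predictor $e$ is $G_e(J)=\tau(J)-L_e(J)$, and $G(J)$ is the gain of the output. Credit accumulates according to
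\[
X_i(J)=(1-\delta)G_i(J)-G(J)-\eps\tau(J).
\]
Lemma~\ref{lem:master}, applied to the baseline, gives $L(J)\le2\tau(J)+2\Lambda/\eta$. Applying it again to any input $e$ of the master, we get
\begin{equation}\label{eq:master}
G(J)\ge\max\{G_e(J),0\}-O(\err(J)).
\end{equation}

We first show that the pool stays small and that promotions are rare. This does not use the goodness of $b$. We then show that $X_i$ cannot grow large unless $i$ is promoted.

\begin{lemma}[Gates]\label{lem:gates}
In every interval $J$, the number of recorded alarms of class $m$ is at most twice the number of those on ticks, plus $1/\eta$. In particular there are $O(\err(J)/\eta)$ recorded alarms. Moreover, except with negligible probability, every $J$ satisfies $\sum_{t\in J}g_ta_t\le G(J)+O(\err(J))$.
\end{lemma}
\begin{proof}
A recorded alarm raises its gate by at most $\eta$ on a tick, and lowers it by exactly $\eta$ otherwise. This gives the counts.

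Let $\Psi=\sum_m(1-\pi_m)^2/(2\eta)\le\Lambda/\eta$. A recorded alarm increases $\Psi$ by at most $-g(1-\pi_m)+\eta/2$. So the sum of $g(1-\pi_m)$ over the recorded alarms in $J$ is at most $O(\err(J))$. The difference between $\sum_Jg_ta_t$ and the adviser's gain equals this sum plus the sum of $\pi_m-\one[\text{accepted}]$ over the alarms on ticks. The latter is at most $\err(J)$ by Lemma~\ref{lem:freedman}. Now apply \eqref{eq:master} to the adviser.
\end{proof}

The next lemma says that a large group of members cannot gain much credit together. The weight update is online gradient descent~\cite{Zin03}. The bit $z$ raises all weights when their sum is too small for the pool to be followed.

\begin{lemma}[Large groups]\label{lem:groups}
Except with negligible probability, the following holds for every interval $J$ on whose days $|P|\le N$. Let $Q$ be a set of at most $N$ experts, where each $i\in Q$ is in the pool throughout a suffix $J_i$ of $J$, and $J_i=J$ for at least $k\Lambda$ of them. Then $\sum_{i\in Q}X_i(J_i)\le O(kh)$.
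\end{lemma}
\begin{proof}
If $w'$ is the truncation of $w+\eta u$ and $v\in[0,1]$, then $(w+\eta u-w')(v-w')\le0$. Hence
\[
(v-w)u\le\frac{(v-w)^2-(v-w')^2}{2\eta}+|u|\,|w'-w|.
\]
Sum this over the days $t\in J$ and the members $i$, with $v=\one[i\in Q,\ t\in J_i]$. The first terms telescope to at most $O(N/\eta)$. Indeed, new members have weight $0$, so only the members at the start of $J$ and the starts of the $J_i$ contribute.

For the second terms, note that $|u_i|\le2$, and that weights rise only on ticks and on days with a recorded alarm. By Lemma~\ref{lem:gates} their total rise is $O(N\err(J))$. Their total fall exceeds this by at most $N$. Since $\sum_iv\ge k\Lambda$ on each day and $z\ge0$, we obtain
\begin{equation}\label{eq:ogd}
\sum_{i\in Q}\sum_{t\in J_i}g_t\big((1-\delta)d_{t,i}-a_t\big)\le\sum_{t\in J}Y_t+O(N\err(J)),
\end{equation}
where $Y=g((1-\delta)D-Wa)+z(W-k\Lambda)$.

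Condition on the past and on the day's input, including its outcome. On a tick,
\[
\E Y=(1-\delta)\Big(D-\frac{W\varphi(D)}{\max\{W,k\}}\Big)+\tfrac12e^{-W/k}(W-k\Lambda).
\]
If $W\ge k$, the two terms are at most $K$ and $1$. If $W<k$, they are at most $k$ and $-k$. So $\E Y\le\eta N$ by \eqref{eq:params}. Also $|Y|=O(N)$. By Lemma~\ref{lem:freedman}, the ticks contribute at most $O(N\err(J))$ to $\sum Y_t$.

On other days, $\E a\le q$ because $\pi_m(2-\pi_m)\le1$. So $\E Y\le Ke^{-\Lambda}$ by \eqref{eq:phi}. The random part of $Y$ is $2NV$, where $V=Wa/(2N)\in[0,1]$. The sum of $V$ over these days is at most the number of recorded alarms. By the last part of Lemma~\ref{lem:freedman}, the conditional means of $V$, and hence its conditional variances, sum to $O(\err(J)/\eta)$. By the first part, these days also contribute at most $O(N\err(J))$. In these uses of Lemma~\ref{lem:freedman}, the variables are set to zero on days with $|P|>N$. They do not depend on $Q$, so a union bound over $J$ suffices.

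Finally, $\sum_{t\in J_i}g_td_{t,i}=G_i(J_i)$. Combining \eqref{eq:ogd} with Lemma~\ref{lem:gates} on each $J_i$ gives
\[
\sum_{i\in Q}X_i(J_i)\le O(N\err(J))-\eps k\Lambda\tau(J)=O(\eps k\tau(J)+kh)-\eps k\Lambda\tau(J)\le O(kh).\qedhere
\]
\end{proof}

\begin{lemma}[The pool is small]\label{lem:pool}
Except with negligible probability, $|P|\le N$ at all times.
\end{lemma}
\begin{proof}
We use induction on time. Suppose $|P|\le N$ at the start of every day up to $t$. Call a member \emph{high} if $c_i\ge h$. We claim that fewer than $k\Lambda^2$ members are high at the end of day $t$, and likewise at the end of each earlier day.

Suppose that $k\Lambda^2$ members are high. Each has credit $X_i((s_i,t])$, where $s_i$ is the last day on which a draw set its credit to $0$, and has been in the pool since then. Sort them by $s_i$ into $\Lambda$ groups of size $k\Lambda$. Let $t_r$ be the largest $s_i$ in group $r$. Let $Q_1$ be the first group. Let $Q_{r+1}$ consist of the $k\Lambda$ experts with the smallest $X_i((s_i,t_{r+1}])$ in the union of $Q_r$ and group $r+1$. Put $C_r=\sum_{i\in Q_r}X_i((s_i,t_r])$.

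Lemma~\ref{lem:groups}, applied to that union on $(t_r,t_{r+1}]$, gives $C_{r+1}\le(C_r+O(kh))/2$. Since $C_1\le k\Lambda T$, we get $C_\Lambda\le O(kh)$. One more application, to $Q_\Lambda$ on $(t_\Lambda,t]$, shows that its total credit at the end of day $t$ is at most $O(kh)$. But this total is at least $k\Lambda h$, a contradiction.

Now assign to each current member the draw that last set its patience. Fix a power of two $r\le T$, and consider the members whose draw lies in $[r,2r)$. By Lemma~\ref{lem:freedman}, at most $8k+\Lambda$ such draws were made in the last $4r$ ticks. A member with an older draw was high on more than $2r$ of those ticks, or it would have left. By the claim there are at most $2k\Lambda^2$ such members. Summing over $r$ gives $|P|\le\Lambda(8k+\Lambda+2k\Lambda^2)\le N$.
\end{proof}

\begin{lemma}[Promotions are rare]\label{lem:rare}
Except with negligible probability, every interval with at most $6B/\delta$ ticks contains $O(k\Lambda^7)$ promotions. So no expert promoted in such an interval is overwritten during it.
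\end{lemma}
\begin{proof}
By Lemma~\ref{lem:freedman} it suffices to bound the sum of the promotion probabilities. Line~\ref{line:tick} contributes $O(N\Lambda)$. By \eqref{eq:class}, a recorded alarm of class $m$ contributes at most $K(4\cdot2^{-m}+N/k^2)$. There are $O(k^2)$ ticks, and $O(k^2)$ recorded alarms by Lemma~\ref{lem:gates}. So the terms $KN/k^2$ sum to $O(KN)=O(k\Lambda^7)$.

On a tick, $\one[\text{alarm}]/(D+K)$ has conditional mean at most $1/k$. By Lemma~\ref{lem:freedman} and \eqref{eq:class}, the sum of $2^{-m}$ over the alarms on ticks is $O(k)$. By Lemma~\ref{lem:gates}, the sum over all recorded alarms is $O(k+1/\eta)=O(k)$.
\end{proof}

\begin{lemma}[Strong experts are promoted]\label{lem:catch}
Except with negligible probability, if $b$ is $\beta$-good and $X_i(J)\ge5H$, then $i$ is promoted during $J$.
\end{lemma}
\begin{proof}
By \eqref{eq:master}, every interval $J'$ satisfies $X_i(J')\le\max\{G_i(J'),0\}+O(\Lambda/\eta)$. So if $b$ is $\beta$-good, then
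\begin{equation}\label{eq:steps}
X_i(J')\le h\ \text{ if }\tau(J')\le1,\qquad X_i(J')\le2H\ \text{ if }\tau(J')\le B.
\end{equation}
Fix $i$, a day $s\ge0$, and the history through day $s$. Write $\chi(u)=X_i((s,u])$. We end the experiment on the first day $t$ with $\chi(t)\ge5H$, if there is one. For a tick $u\in(s,t]$, let $r_u\ge1$ be the number of ticks $u'\in[u,t]$ with $\chi(u')<\chi(u)+h$. Say that $i$ is \emph{caught} if it draws $\nu\ge r_u$ on some tick $u$ with $\chi(u)\le2H$. Let $\mathcal E$ be the event that $t$ exists, \eqref{eq:steps} holds within $(s,t]$, and $i$ is not caught.

\emph{Step 1: a caught expert is promoted.} After such a draw, the credit of $i$ on day $u'$ is at least $\chi(u')-\chi(u)$. So $i$ loses fewer than $r_u$ units of patience and stays in the pool through day $t$. Since $X_i((u,t])\ge3H$, \eqref{eq:steps} shows that this stay includes more than $B$ ticks. The probability that $i$ spends $B$ ticks in the pool after day $s$ without a promotion is at most $(1-\Lambda/B)^B\le e^{-\Lambda}$. It remains to bound the probability that $\mathcal E$ occurs and $i$ is not promoted.

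\emph{Step 2: there are many chances to be caught.} Suppose that $t$ exists and \eqref{eq:steps} holds within $(s,t]$. Take $0\le y\le2H-h\Lambda$. Let $u_0$ be the last day, among $s$ and the ticks in $(s,t]$, with $\chi(u_0)\le y$. Let $U_j$ be the set of ticks in $(u_0,t]$ with $\chi\le y+jh$. By \eqref{eq:steps}, there is a tick in $(u_0,t]$, and the first one lies in $U_1$. Since $T<2^\Lambda$, some $1\le j\le\Lambda$ has $|U_{j+1}|\le2|U_j|$. Every $u\in U_j$ has $r_u\le|U_{j+1}|$ and $y<\chi(u)\le y+h\Lambda$. So the ticks with $\chi$ in this range have $\sum1/r_u\ge1/2$. Adding up disjoint ranges and using \eqref{eq:params},
\begin{equation}\label{eq:chances}
\sum_{u:\ \chi(u)\le2H}\frac k{nr_u}\ge\frac kn\cdot\frac H{2h\Lambda}\ge\Lambda.
\end{equation}

\emph{Step 3: the adversary cannot react.} In the reference experiment, from day $s+1$ on, $i$ is left out of $W$ and $D$ and is never promoted. Its own record is updated as usual. Its draws are then independent of the stream, the baseline and the outputs, which determine $\chi$. So \eqref{eq:chances} gives $\Pr_{\rm ref}[\mathcal E]\le e^{-\Lambda}$.

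Mark the real run when $i$ is promoted or a recorded alarm violates \eqref{eq:class}. Before any mark, the two experiments differ in only two kinds of step.

The first is the alarm. The day's outcome is fixed beforehand, and unrecorded alarms have no effect. So we may treat the alarm as a single step, whose result is either $\bot$ (nothing recorded) or a class together with an acceptance bit. Removing $i$ changes $D$ by $w_id_i$ and $W$ by at most $1$. By \eqref{eq:phi} and the form of the density of $Z$, this changes the probability of each result other than $\bot$ by a factor $1\pm\theta$, where
\[
\theta=O\Big(\frac{\Lambda w_id_i}{D+K}+\frac1k\Big)=O(\Lambda^{-2}).
\]
The same holds for $\bot$ with a larger constant, since its probability is at least $\delta$. Under \eqref{eq:class}, the promotion probability in line~\ref{line:alarm} is at least
\[
\min\Big\{1,\ \frac{\Lambda^3}4\Big(\frac{w_id_i}{(D+K)^2}+\frac1{k^2}\Big)\Big\}\ge8\theta^2.
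\]
The second is the bit $z$. Here we may take $\theta=1/k$, and the promotion probability is $\Lambda/B\ge8/k^2$.

By Lemma~\ref{lem:hide}, $\mathcal E$ occurs without a mark with probability at most $e^{-\Lambda/2}$. A union bound over $i$ and $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Lemma~\ref{lem:pool} gives the space bound. Let $J$ have at most $6B/\delta=6H/\eps$ ticks, and split it at the first day on which $i$ is promoted, if there is one. The days before contribute less than $5H$ to $X_i(J)$, by Lemma~\ref{lem:catch}. That day contributes at most $1$. Afterwards $i$ occupies a fixed slot, by Lemma~\ref{lem:rare}, so the remaining days contribute at most $O(\Lambda/\eta)$ by \eqref{eq:master}. Thus $X_i(J)\le6H$.

Cutting an arbitrary interval $J$ into such pieces gives $X_i(J)\le6H+\eps\tau(J)$. With \eqref{eq:good},
\[
L(J)-L_i(J)=X_i(J)+\eps\tau(J)+\delta G_i(J)\le6H+2\eps\tau(J)+\delta(\beta\tau(J)+H)\le3\delta\beta\tau(J)+7H.\qedhere
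\]
\end{proof}

\appendix
\section{A Tight Lower Bound for Selecting an Expert}\label{sec:select}
In the model of~\cite{PR23}, the algorithm names an expert before seeing the day's losses, and the adversary sees its past choices. The algorithm of~\cite{PR23} has total regret $\tO(\sqrt{nT/S}+T\sqrt n/S)$. The first term is necessary by~\cite{SWXZ22}, and it dominates when $T=O(S)$. We show that the second is necessary too. As in~\cite{PR23}, the adversary disables the experts that were recently named.

\begin{theorem}[Lower bound for selection]
Let $\log_2(nT)\le S\le n/\log^2n$ and $T\ge10^{12}S$. Every $S$-bit algorithm in this model has expected total regret $\Omega(T\min\{1,\sqrt n/S\})$ against some adaptive adversary.
\end{theorem}
\begin{proof}
Use the experts of Section~3, where $(j,s)$ has loss $(1-sz_{t,j})/2$. Let $B=k=10^{12}S$, $\lambda=k/N=o(1)$ and $\Delta=\min\{1/2,\sqrt N/k\}$, and set $p_t=0$. In each epoch of $B$ days, $a_{t,j,s}=1$ until one of the experts $(j,\pm1)$ is named, and $a_{t,j,s}=0$ from the next day on. Let $D$ be the set of coordinates named in the epoch, so $|D|\le k$.

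Put the named experts in the transcript in place of $(y_t,\hat y_t)$. The proof of Lemma~\ref{lem:ghost} applies unchanged with $\ell=1$. Indeed, the activities are determined by the past transcript, each day adds at most $3S$ bits, $\Delta\le1-e^{-1}$, and $B\lambda\Delta^2\le1$. Taking $Y_j=\frac14\one[j\in D]$ gives
\[
\E|I\cap D|\le400S+\tfrac32\,\E|G\cap D|\le400S+\tfrac32\lambda'k\le k/100.
\]
So the algorithm's expected advantage in the epoch is at most $\Delta\,\E|I\cap D|\le\Delta k/100$. The average advantage of the special experts in the epoch, multiplied by $\one[|I|\ge k/2]$, has mean at least
\[
\Delta k\big(\Pr[|I|\ge k/2]-2\,\E|I\cap D|/k\big)\ge0.9\Delta k.
\]
Sum over $\lfloor T/k\rfloor$ epochs, and recall that the best expert's advantage is never negative.
\end{proof}

\end{document}
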